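\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\par\noindent\textbf{Step~#1.}}

\title[Monochromatic Solutions of Ternary Linear Equations]{Monochromatic Solutions of Ternary Linear Equations in Piatetski-Shapiro Sequences}
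\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem attributed to Frantzikinakis asks whether, for $\alpha\in[1,2]$,
every finite coloring of the numbers $\lfloor n^\alpha\rfloor$ admits a monochromatic solution of $x+y=z$.
Chapman, Chow and Holdridge answered it affirmatively for $\alpha<12/11$.
In this paper, we answer it affirmatively for all $\alpha<4/3$; larger exponents are not covered.
In the same range, we show that Rado's criterion holds for all equations in three variables,
with the expected order of the number of monochromatic solutions.
These results come from an inverse theorem for the inequality
$|a_1n_1^\alpha+a_2n_2^\alpha+a_3n_3^\alpha|\ll1$ with arbitrary bounded weights,
which is proved without restriction estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textit{Notations.}---%
We put $\N=\{1,2,\ldots\}$ and $e(x)=e^{2\pi ix}$.
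The integer part of $x\in\R$, its fractional part, and its distance from $\Z$
are written as $\lfloor x\rfloor$, $\{x\}$, and $\|x\|$.
The set of integers in an interval $J$ is written as $J_\Z$.

\textit{Motivation and introduction.}---%
Schur's theorem states that every finite coloring of $\N$ admits a monochromatic solution of $x+y=z$.
More generally, Rado \cite{Rado} proved that an equation
\begin{equation}\label{eq:linear}
	a_1x_1+a_2x_2+a_3x_3=0
\end{equation}
with non-zero integer coefficients has this property if and only if
some non-empty collection of the coefficients sums to zero (\textit{Rado's condition}).
Erd\H{o}s and Graham asked whether Schur's theorem remains true in the squares.
The \textit{Piatetski-Shapiro sequences} $\PS(\alpha)=\{\lfloor n^\alpha\rfloor : n\in\N\}$
interpolate between the two settings,
and a problem attributed to Frantzikinakis \cite[Problem~2]{CCH} asks
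whether Schur's theorem holds in $\PS(\alpha)$ for $\alpha\in[1,2]$.

Chapman, Chow and Holdridge \cite{CCH} showed that Rado's condition suffices for \eqref{eq:linear} in $\PS(\alpha)$
when $\alpha<12/11$. We are not aware of a larger range in the literature.
In this paper, we reach $4/3$.

\begin{theorem}\label{thm:rado}
	Let $\alpha\in(1,4/3)$ and $r\in\N$, and let $a_1,a_2,a_3$ be non-zero integers satisfying Rado's condition.
	Then there exists $c>0$ such that, for all sufficiently large $X\in\N$,
	every $r$-coloring of $\PS(\alpha)\cap[1,X]$ admits at least $cX^{3/\alpha-1}$
	monochromatic solutions of \eqref{eq:linear} with pairwise distinct entries.
\end{theorem}

Rado's condition is necessary, because a coloring of $\N$ restricts to $\PS(\alpha)$.
Also, $X^{3/\alpha-1}$ is the expected order of the number of all solutions.
For Schur's equation, we obtain the following statement.

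\begin{corollary}\label{cor:schur}
	Let $\alpha\in(1,4/3)$. For every finite coloring of $\N$, the equation
	\begin{equation}\label{eq:schur}
		\lfloor x^\alpha\rfloor+\lfloor y^\alpha\rfloor=\lfloor z^\alpha\rfloor
	\end{equation}
	has infinitely many solutions in which $x,y,z$ are distinct and have the same color.
\end{corollary}
\begin{proof}[Proof of Corollary~$\ref{cor:schur}$ assuming Theorem~$\ref{thm:rado}$]
	Give $\lfloor n^\alpha\rfloor$ the color of $n$, and take $(a_1,a_2,a_3)=(1,1,-1)$.
\end{proof}

This is a partial solution of Frantzikinakis' problem: we prove nothing for $\alpha\in[4/3,2]$.
Next, we replace colorings with a density assumption.

\begin{theorem}\label{thm:density}
	Let $\alpha\in(1,4/3)$. If $A\subset\N$ has asymptotic density greater than $1/2$,
	then \eqref{eq:schur} has infinitely many solutions in $A$.
\end{theorem}

The constant is best possible, since the set of $n$ with $\lfloor n^\alpha\rfloor$ odd has density $1/2$.

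\textit{Related work on linear equations in Piatetski-Shapiro sequences.}---%
Solvability without colors was studied by Glasscock \cite{Glasscock}.
Saito and Yoshida \cite{SY1} found long arithmetic progressions in every relatively dense subset of $\PS(\alpha)$ for $\alpha\in(1,2)$.
As noted in \cite{CCH}, this gives monochromatic solutions when $a_1+a_2+a_3=0$, but it does not apply to $x+y=z$.
The paper \cite{CCH} also treats four variables for $\alpha<7/6$, and five or more variables for $\alpha<2$.
At $\alpha=2$, Heule, Kullmann and Marek \cite{HKM} settled the case of two colors (see also Leng \cite{Leng}),
and Frantzikinakis, Klurman and Moreira \cite{FKM} found Pythagorean triples with two entries of the same color.

The proof in \cite{CCH} is a Fourier-analytic transference argument,
which in three variables needs an $L^p$ restriction estimate with $p<3$.
We replace that estimate with an inverse theorem, whose proof borrows the following ideas.
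We approximate $n^\alpha$ by its Taylor polynomial on short intervals,
as Frantzikinakis and Wierdl \cite{FW} and Saito and Yoshida \cite{SY2} do to find and count polynomial patterns.
On each interval, we use the concatenation of box norms \cite{TZ,KKL},
higher-order Fourier analysis \cite{GT10,GT12,GTZ},
and a covering argument modeled on the non-divergence estimates of Kleinbock and Margulis \cite{KM}.
Dual functions are used as in the work of Peluse and Prendiville \cite{PP}.
Finally, local frequencies have to be assembled into a global one.
A problem of this kind was solved by Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} in another setting;
we solve ours by a third moment.
A cubic trace plays a comparable role in the work of Guth and Maynard \cite{GM}.

\section{Main results and trilinear forms}\label{results}

We first fix conventions.
From now on, $\alpha\in(1,4/3)$, $\eta\in(0,1)$, non-zero real numbers $a_1,a_2,a_3$,
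and $\psi\in C_c^\infty(\R)$ are fixed, and all constants may depend on them.
\begin{itemize}
	\item
	The notations $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$,
	and $A\asymp B$ means $A\ll B\ll A$. Subscripts indicate further dependence.
	\item
	The notation $o(1)$ refers to $N\to\infty$ with all other constants fixed.
	It is uniform in the functions and colorings involved.
	\item
	The Fourier transform is $\widehat\phi(x)=\int_\R\phi(\xi)e(-x\xi)\,d\xi$.
\end{itemize}

For a large real number $N$, let $\cF_N$ be the set of functions $f\colon\Z\to\mathbb{C}$
with $|f|\le1$ and support in $[\eta N,N]$. We put
\begin{gather*}
	F(\mathbf n)=a_1n_1^\alpha+a_2n_2^\alpha+a_3n_3^\alpha,\qquad
	f^*(\xi)=\sum_n f(n)e(\xi n^\alpha),\\
	\Lambda(f_1,f_2,f_3)=N^{\alpha-3}\sum_{\mathbf n}f_1(n_1)f_2(n_2)f_3(n_3)\psi(F(\mathbf n)).
\end{gather*}
The following theorem says that $\Lambda$ can be large only because of the phases $e(\xi n^\alpha)$.

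\begin{theorem}\label{thm:inverse}
	For every $\epsilon>0$, there exists $\delta>0$ such that the following holds for all sufficiently large $N$.
	If $f_1,f_2,f_3\in\cF_N$ satisfy $|\Lambda(f_1,f_2,f_3)|\ge\epsilon$,
	then for each $i$ there exists $\xi\in[-1/\delta,1/\delta]$ with $|f_i^*(\xi)|\ge\delta N$.
\end{theorem}

Next, suppose that $a_1,a_2,a_3$ are integers.
Define the weight $\nu(\lfloor n^\alpha\rfloor)=\alpha n^{\alpha-1}$ on $\PS(\alpha)$.
For a finitely supported $g\colon\Z\to\R$, let $T(g)$ be the sum of $g(x_1)g(x_2)g(x_3)$
over the integer solutions of \eqref{eq:linear}.
In Section~\ref{dense}, we derive from Theorem~\ref{thm:inverse} that every coloring of $\PS(\alpha)$ has a dense model.

\begin{theorem}\label{thm:model}
	Let $r\in\N$ and $\epsilon>0$, let $X\in\N$ be sufficiently large, and put $Y=[\lceil\eta X\rceil,X)$.
	For every partition $\PS(\alpha)\cap Y=C_1\cup\dots\cup C_r$,
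	there exist $g_1,\ldots,g_r\colon\Z\to[0,1]$ with $g_1+\dots+g_r=1_Y$ such that, for all $j$,
	\[
	\Bigl|\sum_{x\in C_j}\nu(x)-\sum_x g_j(x)\Bigr|\le\epsilon X,\qquad
	|T(\nu1_{C_j})-T(g_j)|\le\epsilon X^2.
	\]
\end{theorem}

\begin{proof}[Proof of Theorems~$\ref{thm:rado}$ and $\ref{thm:density}$ assuming Theorem~$\ref{thm:model}$]
	Under Rado's condition, Frankl, Graham and R\"odl \cite{FGR} proved that for some $c_0\in(0,1)$ and all large $X$,
	every $r$-coloring of $[1,X)_\Z$ admits at least $c_0X^2$ monochromatic solutions of \eqref{eq:linear}.
	At most $3\eta X^2$ of them have an entry outside $Y$.
	Take $\eta=c_0/6$, and color $x\in Y_\Z$ by some $j$ with $g_j(x)\ge1/r$.
	We obtain $\sum_jT(g_j)\ge c_0X^2/(2r^3)$.
	If $\epsilon$ is small, then $T(\nu1_{C_j})\gg_rX^2$ for some $j$.
	Since $\nu\ll X^{1-1/\alpha}$ on $Y$, the set $C_j$ contains $\gg_rX^{3/\alpha-1}$ solutions.
	Only $O(X^{1/\alpha})$ solutions have two equal entries, so Theorem~\ref{thm:rado} follows.

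	Now let $A$ have density $1/2+5\gamma$ with $\gamma>0$.
	Take $(a_1,a_2,a_3)=(1,1,-1)$, $r=2$, $\eta=\gamma$, $\epsilon=\gamma^5/6$,
	and $C_1=\{\lfloor n^\alpha\rfloor:n\in A\}\cap Y$.
	By partial summation, $\sum_xg_1(x)\ge(1/2+2\gamma)X$ for large $X$.
	Hence, $B=\{x:g_1(x)\ge\gamma\}$ has at least $(1/2+\gamma)X$ elements.
	Each of the $\lfloor\gamma X/2\rfloor$ largest elements $z$ of $B$ has at least
	$2\#(B\cap[1,z))-z\ge\gamma X$ representations as an ordered sum of two elements of $B$.
	Thus, $T(g_1)\ge\gamma^5X^2/3$, and $T(\nu1_{C_1})>0$ for all large $X$.
\end{proof}

\section{Locally linear phases}\label{local}

Put $S=N^{\alpha-1}$ and $H=\lfloor N^{1/3}\rfloor$. Then
\begin{equation}\label{eq:scales}
	SH^2/N\le N^{\alpha-4/3},\qquad S/H\ll N^{\alpha-4/3}.
\end{equation}
A \textit{block} is a set $I_j=[jH,(j+1)H)_\Z$ that meets $[\eta N,N]$.
By the first inequality, $n^\alpha$ is linear on each block up to an error $o(1)$.
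We call $\chi\in\cF_N$ a \textit{locally linear phase} if for every block $I$
there exist $c_I\in\mathbb C$ and $\beta_I\in\R$ with $\chi(n)=c_Ie(\beta_In)$ on $I\cap[\eta N,N]$.

We next describe the cone $F=0$.
Define $\rho(\theta)>0$ by $a_1\theta^\alpha+a_2\rho(\theta)^\alpha+a_3=0$,
and let $\Theta$ be the compact interval on which both $\theta$ and $\rho(\theta)$ lie in $[\eta/2,2/\eta]$.
If $\mathbf n\in[\eta N,N]^3$, $|F(\mathbf n)|\le C$, and $N$ is large,
then $n_1/n_3$ has distance $\gg1$ from $\R\setminus\Theta$, and
\begin{equation}\label{eq:curve}
	n_2=n_3\rho(n_1/n_3)+O_C(1/S).
\end{equation}
We may therefore assume that $\Theta$ has non-empty interior.
On the cone, the ratios $\partial_1F/\partial_2F$, $\partial_3F/\partial_1F$ and $\partial_3F/\partial_2F$
are the following analytic functions of $\theta=n_1/n_3$:
\[
\lambda_0=\frac{a_1}{a_2}\Bigl(\frac\theta\rho\Bigr)^{\alpha-1}=-\rho',\qquad
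\lambda_1=\frac{a_3}{a_1}\theta^{1-\alpha},\qquad
\lambda_2=\frac{a_3}{a_2}\rho^{1-\alpha}.
\]
Since $(\theta/\rho)'=-a_3/(a_2\rho^{\alpha+1})$ and
$\lambda_2'/\lambda_1'=-(a_1/a_2)^2(\theta/\rho)^{2\alpha-1}$, they have two properties:
\begin{itemize}
	\item[(G1)]
	None of $\lambda_0',\lambda_1',\lambda_2'$ vanishes on $\Theta$.
	In particular, $\int_\Theta g(\lambda_i(\theta))\,d\theta\ll\int_0^1g$ for every $1$-periodic $g\ge0$.
	\item[(G2)]
	No arc of the curve $(\lambda_1,\lambda_2)$ lies in a line.
\end{itemize}

\begin{lemma}\label{lem:fiber}
	If one coordinate is fixed, then the number of integer points $\mathbf n\in[\eta N,N]^3$
	with $|F(\mathbf n)|\le C$ is $O_C(N^{2-\alpha})$.
\end{lemma}
\begin{proof}
	By symmetry, we fix $n_3$.
	By (G1), the second derivative of $x\mapsto n_3\rho(x/n_3)$ has absolute value $\asymp1/N$.
	We use \eqref{eq:curve}, the Erd\H{o}s--Tur\'an inequality,
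	and the second derivative test \cite[Theorem~2.2]{GK}. The number is then
	\[
	\ll_C\frac NS+\frac NH+\sum_{h\le H}\frac{(hN)^{1/2}}h\ll N^{2-\alpha}+N^{2/3}\ll N^{2-\alpha}.\qedhere
	\]
\end{proof}

Theorem~\ref{thm:inverse} splits into a local and a global statement, both proved in Section~\ref{proofs}.

\begin{proposition}\label{prop:local}
	For every $\epsilon>0$, there exists $\delta>0$ such that the following holds for large $N$.
	If $f_1,f_2,f_3\in\cF_N$ satisfy $|\Lambda(f_1,f_2,f_3)|\ge\epsilon$,
	then $|\sum_nf_3(n)\chi(n)|\ge\delta N$ for some locally linear phase $\chi$.
\end{proposition}

\begin{proposition}\label{prop:global}
	For every $\epsilon>0$, there exists $\delta>0$ such that the following holds for large $N$.
	If $f\in\cF_N$ and locally linear phases $\chi_2,\chi_3$ satisfy $|\Lambda(f,\chi_2,\chi_3)|\ge\epsilon$,
	then $|f^*(\xi)|\ge\delta N$ for some $\xi\in[-1/\delta,1/\delta]$.
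\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{thm:inverse}$ assuming Propositions~$\ref{prop:local}$ and $\ref{prop:global}$]
	The coefficients are arbitrary, so we may permute the variables and assume $i=1$.
	For $n_3\in[\eta N,N]_\Z$, put
	\[
	\cD(n_3)=N^{\alpha-2}\sum_{n_1,n_2}f_1(n_1)f_2(n_2)\psi(F(\mathbf n)),
	\]
	and put $\cD=0$ elsewhere. Then $\Lambda(f_1,f_2,g)=N^{-1}\sum_ng(n)\cD(n)$ for all $g\in\cF_N$.
	Lemma~\ref{lem:fiber} gives $|\cD|\le C$, and the Cauchy--Schwarz inequality gives
	\[
	\Lambda(f_1,f_2,\overline{\cD}/C)=(CN)^{-1}\sum_n|\cD(n)|^2\ge\epsilon^2/C.
	\]
	By Proposition~\ref{prop:local}, the function $\overline\cD$ correlates with a locally linear phase.
	Its complex conjugate $\chi_3$ satisfies $|\Lambda(f_1,f_2,\chi_3)|\gg_\epsilon1$.
	The same argument in the second variable replaces $f_2$ with a locally linear phase $\chi_2$.
	Now apply Proposition~\ref{prop:global}.
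\end{proof}

\section{Proofs of Propositions~\ref{prop:local} and \ref{prop:global}}\label{proofs}

We start with Proposition~\ref{prop:local}.
A solution can be moved to another one while $n_1$ or $n_2$ is kept fixed.
The available shifts form Bohr sets
\[
\cB(\lambda;M,Q)=\{u\in[-M,M]_\Z:\|\lambda u\|\le1/Q\},
\]
which are large because of the second inequality in \eqref{eq:scales}.

\begin{lemma}\label{lem:bohr}
	Let $M\ge Q>2$. Then $\#\cB(\lambda;M,Q)\gg M/Q$. For all $\beta\in\R$ and $\epsilon>0$,
	\[
	\int_0^1\Bigl|\sum_{u\in\cB(\lambda;M,Q)}e(\beta u)\Bigr|^2d\lambda
	\ll_\epsilon\frac{(M/Q)^2}{(1+M\|\beta\|)^2}+\frac{M^{1+\epsilon}}Q.
	\]
\end{lemma}
\begin{proof}
	The first claim is the pigeonhole principle.
	The indicator of $\|x\|\le1/Q$ has mean $2/Q$, and its $j$-th Fourier coefficient is $\ll\min\{1/Q,1/|j|\}$.
	Hence, the sum is equal in $L^2$ to
	\[
	1+\frac2Q\sum_{0<|u|\le M}e(\beta u)+\sum_{h\ne0}b_he(h\lambda),\qquad
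	b_h\ll\tau(|h|)\min\{1/Q,M/|h|\},
	\]
	where $\tau$ is the divisor function. Parseval's identity and the divisor bound finish the proof.
\end{proof}

For a finite multiset $K\subset\Z$, let $p_K$ be the distribution of the difference of two independent uniform elements of $K$.
Put $\Delta_hf(n)=f(n+h)\overline{f(n)}$.
For $f$ supported on $H$ consecutive integers, the box norms and Gowers norms are given by
\begin{align*}
	\|f\|_{K_1,\ldots,K_d}^{2^d}&=\sum_{h_1,\ldots,h_d}p_{K_1}(h_1)\cdots p_{K_d}(h_d)\sum_n\Delta_{h_1}\cdots\Delta_{h_d}f(n),\\
	\|f\|_{U^d}^{2^d}&=H^{-d-1}\sum_{h_1,\ldots,h_d}\sum_n\Delta_{h_1}\cdots\Delta_{h_d}f(n).
\end{align*}
They satisfy the triangle inequality, and $|\sum_nf(n)e(\beta n)|\ll_dH\|f\|_{U^d}$ for $d\ge2$.
We quote two results on these norms.

\begin{lemma}[Kravitz--Kuca--Leng {\cite[Corollary~2.1]{KKL}}]\label{lem:concat}
	For every power $\ell$ of $2$, there exist $t,d\in\N$ with the following property.
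	Let $U_\theta,V_\theta\subset[-H,H]_\Z$ be non-empty sets depending on a random variable $\theta$,
	and let $\theta_1,\ldots,\theta_t$ be independent copies of $\theta$.
	If $|f|\le1_{[1,H]}$ and $\E\|f\|_{U_\theta,V_\theta}^4\ge\epsilon H$, then
	\[
	\E\|f\|_{K_1,\ldots,K_d}^{2^d}\gg_{\ell,\epsilon}H.
	\]
	Here each $K_j$ is a multiset $U_{\theta_{i_1}}+\dots+U_{\theta_{i_\ell}}$ or $V_{\theta_{i_1}}+\dots+V_{\theta_{i_\ell}}$
	with fixed distinct indices.
\end{lemma}

In \cite{KKL}, the variable $\theta$ is uniform on a finite set.
The general case follows by approximation, since there are finitely many possible pairs $(U_\theta,V_\theta)$.
In the next lemma, a \textit{nilsequence} is a function $\Psi(g(\cdot)\Gamma)$, where $G/\Gamma$ is a filtered nilmanifold,
$g$ is a polynomial sequence, and $\Psi$ is Lipschitz. Its degree and complexity are as in \cite{GT10}.

\begin{lemma}[Green--Tao \cite{GT10}, based on \cite{GTZ}]\label{lem:reg}
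	Let $d\ge2$, $\epsilon>0$, and $|f|\le1_{[1,H]}$, with $H$ large.
	Then there exists $\tilde f$ such that $|\tilde f|\le2\cdot1_{[1,H]}$, $\|f-\tilde f\|_{U^d}\le\epsilon$,
	and $\tilde f$ agrees on $[-5H,5H]_\Z$ with a nilsequence of degree and complexity $O_{d,\epsilon}(1)$.
\end{lemma}
\begin{proof}
	Apply \cite[Theorem~1.2]{GT10} to the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$.
	Multiply the structured part by a Lipschitz function of $n/H$ that is supported on $[0,1]$ and equals $1$ except near the endpoints.
	The $L^2$-small errors are bounded, so they have small $U^d$ norm.
	The dependence on $n/H$ and on a residue class of bounded modulus is absorbed by two circle factors.
\end{proof}

Now fix $\kappa\in(0,1)$, and put
\begin{gather*}
	M=\kappa H,\quad Q=S/\kappa,\quad
	U_\theta=\cB(\lambda_1(\theta);M,Q),\quad V_\theta=\cB(\lambda_2(\theta);M,Q),\\
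	\cN(f)=\Bigl(\frac1H\int_\Theta\|f\|_{U_\theta,V_\theta}^4\,d\theta\Bigr)^{1/4},\qquad
	W(x)=\frac{\max\{2-|x|,0\}}4.
\end{gather*}
The sets $U_\theta$ and $V_\theta$ depend on the same parameter, but nilsequences do not detect this.
The next lemma is proved in Appendix~\ref{nil}.

\begin{lemma}\label{lem:nil}
	Uniformly over nilsequences $\phi$ on $\Z^2$ of bounded degree and complexity,
	\[
	\int_\Theta\Bigl|\sum_{u,v}\Bigl(p_{U_\theta}(u)p_{V_\theta}(v)-\frac{W(u/M)W(v/M)}{M^2}\Bigr)\phi(u,v)\Bigr|\,d\theta=o(1).
	\]
\end{lemma}

\begin{lemma}\label{lem:box}
	Let $\epsilon>0$, and let $N$ be large.
	If $|f|\le1$, $f$ is supported on $H$ consecutive integers, and $\cN(f)\ge\epsilon$,
	then $\sup_\beta|\sum_nf(n)e(\beta n)|\gg_{\epsilon,\kappa}H$.
\end{lemma}
\begin{proof}
	After a translation, $f$ is supported on $[1,H]$.
	\step1
	We show that $\cN(f)\ge\epsilon$ implies $\|f\|_{U^{d+1}}\gg_{\epsilon,\kappa}1$ for some $d=d(\alpha)$.
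	Apply Lemma~\ref{lem:concat} with $\theta$ uniform on $\Theta$ and $\ell\ge1/(4/3-\alpha)$.
	The Fourier transform of $p_{K_j}$ is a product of $\ell$ independent factors,
	each of which is the squared modulus of the average of $e(\beta u)$ over a Bohr set.
	Thus, Fourier inversion, Lemma~\ref{lem:bohr}, (G1) and \eqref{eq:scales} give
	\[
	\E\|p_{K_j}\|_\infty\ll_\kappa\int_0^1\bigl((1+M\|\beta\|)^{-2}+N^{(\alpha-4/3)/2}\bigr)^\ell d\beta\ll_\kappa\frac1H.
	\]
	Since $\|f\|_{K_1,\ldots,K_d}^{2^d}\le H$, Markov's inequality provides $\theta_1,\ldots,\theta_t$ for which
	this quantity is $\gg_\epsilon H$ and all $\|p_{K_j}\|_\infty$ are $O_{\epsilon,\kappa}(1/H)$.
	By the Cauchy--Schwarz inequality,
	\[
	H^2\ll_{\epsilon,\kappa}H^{-d}\sum_{h_1,\ldots,h_d}\Bigl|\sum_n\Delta_{h_1}\cdots\Delta_{h_d}f(n)\Bigr|^2
	=H^2\|f\|_{U^{d+1}}^{2^{d+1}}.
	\]
	\step2
	Take $\tilde f$ from Lemma~\ref{lem:reg} with $\|f-\tilde f\|_{U^{d+1}}\le\epsilon_1$,
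	where $\epsilon_1$ is small in terms of $\epsilon$ and $\kappa$.
	Step~1 applied to $(f-\tilde f)/3$ gives $\cN(f-\tilde f)\le\epsilon/2$, whence $\cN(\tilde f)\ge\epsilon/2$.
	For each $n\in[1,H]_\Z$, the function $(u,v)\mapsto\Delta_u\Delta_v\tilde f(n)$
	agrees on $[-2M,2M]^2$ with a nilsequence of bounded degree and complexity.
	By Lemma~\ref{lem:nil},
	\[
	\cN(\tilde f)^4=\frac{|\Theta|}{HM^2}\sum_{n,u,v}W(u/M)W(v/M)\Delta_u\Delta_v\tilde f(n)+o(1).
	\]
	Write each $W$ as the inverse Fourier transform of $\widehat W\in L^1(\R)$,
	and absorb the linear phases in $u$ and $v$ into the four copies of $\tilde f$.
	Parseval's identity then bounds the sum by $O(HA^2)$, where $A=\sup_\beta|\sum_n\tilde f(n)e(\beta n)|$.
	Hence, $A\gg\epsilon^2\kappa H$. Replacing $\tilde f$ with $f$ changes $A$ by $O(\epsilon_1H)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:local}$]
	In this proof, implicit constants do not depend on $\kappa$.
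	Call a box $I_{j_1}\times I_{j_2}\times I_{j_3}$ \textit{active}
	if it contains some $\mathbf n\in[\eta N,N]^3$ with $\psi(F(\mathbf n))\ne0$.
	For given $j_1$ and $j_3$, there are $O(1)$ active boxes.
	Fix one, restrict each $f_i$ to $I_{j_i}$, and take
	\begin{equation}\label{eq:theta}
		\theta\in[j_1/j_3,(j_1+1)/j_3)\subset\Theta.
	\end{equation}
	Within distance $O(H)$ of the box, we have $|\partial_iF|\asymp S$,
	and the three ratios of partial derivatives are $\lambda_i(\theta)+O(H/N)$ by \eqref{eq:curve}.
	For $u\in U_\theta$ and $v\in V_\theta$, let $k_u$ and $l_v$ be the integers nearest to
	$\lambda_1(\theta)u$ and $\lambda_2(\theta)v$.
	In this region, the mean value theorem gives
	\[
	F(n_1-k_u,n_2-l_v,n_3+u+v)-F(\mathbf n)\ll S/Q+SH^2/N\ll\kappa.
	\]
	Shift the summation variable and average over $u$ and $v$.
	The sum over the box becomes
	\begin{equation}\label{eq:shifted}
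		\sum_{\mathbf n}\psi(F(\mathbf n))\,\E_{u\in U_\theta,v\in V_\theta}f_1(n_1-k_u)f_2(n_2-l_v)f_3(n_3+u+v),
	\end{equation}
	with an error $O(\kappa)$ for each point of the box in $[\eta N,N]^3$ at which $F=O(1)$.
	By Lemma~\ref{lem:fiber}, these errors contribute $O(\kappa)$ to $\Lambda$ in total.

	Two applications of the Cauchy--Schwarz inequality bound the average in \eqref{eq:shifted} by $G(n_3)^{1/4}$, where
	\[
	G(n)=\E_{u,u'\in U_\theta}\bigl|\E_{v\in V_\theta}f_3(n+u+v)\overline{f_3(n+u'+v)}\bigr|^2,\qquad
	\sum_nG(n)=\|f_3\|_{U_\theta,V_\theta}^4.
	\]
	Two contributing points with the same $n_3$ differ by $(k,l,0)$ with $k\ll H$ and $\lambda_0(\theta)k+l\ll1/S$.
	Thus, at most $b(\theta)=\#\cB(\lambda_0(\theta);CH,S/C)$ points have a given $n_3$, for some constant $C$.
	By H\"older's inequality, \eqref{eq:shifted} is $\ll b(\theta)H^{3/4}\|f_3\|_{U_\theta,V_\theta}$.

	Now average over \eqref{eq:theta} and sum over the active boxes.
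	For fixed $j_3$, the intervals \eqref{eq:theta} are disjoint and have length $\asymp H/N$.
	Also, $\int_\Theta b(\theta)^2d\theta\ll(H/S)^2$ by Lemma~\ref{lem:bohr} and (G1).
	For the original functions, H\"older's inequality therefore gives
	\begin{align*}
		|\Lambda(f_1,f_2,f_3)|
		&\ll\kappa+N^{\alpha-3}\frac NH\sum_I\int_\Theta b(\theta)H^{3/4}\|f_31_I\|_{U_\theta,V_\theta}\,d\theta\\
		&\ll\kappa+\frac HN\sum_I\cN(f_31_I),
	\end{align*}
	where $I$ runs over the blocks.
	Let $\kappa$ be a small multiple of $\epsilon$.
	Since $\cN(f_31_I)\ll1$, there are $\gg\epsilon N/H$ blocks with $\cN(f_31_I)\gg\epsilon$.
	On each of them, Lemma~\ref{lem:box} supplies a frequency $\beta_I$.
	Choose $c_I$ of modulus $1$ to make the correlation positive, and put $c_I=0$ on the other blocks.
\end{proof}

We turn to Proposition~\ref{prop:global}.
Fix $a>0$. For a block $I=I_j$, put $t_I=a\alpha(jH)^{\alpha-1}\asymp S$, and let $\beta_I\in\R$ be arbitrary.
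Write $\E_I$ for $(H/N)\sum_I$, so that $\E_I1\le2$.
Consecutive $t_I$ differ by $\asymp SH/N$, and $H/N\le1/(SH)$. Hence, every interval $J$ satisfies
\begin{equation}\label{eq:spacing}
	\E_I1_J(t_I)\ll(|J|+1/H)/S.
\end{equation}
Fix an even smooth $\Phi$ with $1_{[-1,1]}\le\Phi\le1_{[-2,2]}$. For $w\in[1/H,1]$, define
\[
D_w(x)=\sum_{k\in\Z}\Phi\Bigl(\frac{x-k}w\Bigr)=\sum_{h\in\Z}w\widehat\Phi(wh)e(hx),\qquad
\mu_w(\xi)=\E_ID_w(\xi t_I+\beta_I).
\]
Thus, $\mu_w(\xi)$ measures how many local frequencies are consistent with the global frequency $\xi$.

\begin{lemma}\label{lem:second}
	For $\omega\in C_c^\infty(\R)$, the Fourier transform of $\omega\cdot(\mu_w-w\widehat\Phi(0))$ at $x$ is
	$\ll_\omega(w/S)(1+w|x|/S)^{-1}$.
	Moreover, $\int_J\mu_w^2\ll w/S+w^2$ for every interval $J$ of length $1$.
\end{lemma}
\begin{proof}
	The transform is the convolution of $\widehat\omega$ with the measure
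	\[
	\sum_{h\ne0}w\widehat\Phi(wh)\,\E_Ie(h\beta_I)\delta_{ht_I}.
	\]
	Only the $O(|x|/S)$ values of $h$ with $|h|\asymp|x|/S$ put mass on $[x,x+1]$.
	By \eqref{eq:spacing}, each of them contributes total variation
	\[
	\ll w(1+w|h|)^{-2}\,\frac{1/|h|+w}S=\frac w{S|h|}(1+w|h|)^{-1}.
	\]
	This proves the first claim.
	The second follows from Plancherel's identity, since a translation of $\xi$ only changes the $\beta_I$.
\end{proof}

The next lemma shows that almost all of this $L^2$ mass lies near boundedly many points.
Put $\varphi(x)=(\sin\pi x)^2/(\pi x)^2$, and consider functions
\begin{equation}\label{eq:m}
	m(\xi)=\prod_{j=1}^R\bigl(1-\varphi(S(\xi-\xi_j))\bigr).
\end{equation}
We have $0\le m\le1$. Since $\widehat\varphi(x)=\max\{1-|x|,0\}$, expanding the product shows that
\begin{equation}\label{eq:mhat}
	\operatorname{supp}\widehat{m-1}\subset[-RS,RS],\qquad
	\|\widehat{m-1}\|_1\le2^R,\qquad\|\widehat{m-1}\|_\infty\le2^R/S.
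\end{equation}

\begin{lemma}\label{lem:third}
	Fix $A,B\ge1$ and $\gamma\in(0,1)$, and put $w=A/H$.
	For large $N$, there exists a function \eqref{eq:m} with $R\le3/\gamma$ such that
	\[
	\frac Sw\int_{-B}^Bm\mu_w^2\ll_B\gamma^{1/3}+o(1).
	\]
\end{lemma}
\begin{proof}
	Implicit constants may depend on $B$. Note that $Sw=o(1)$.
	\step1
	We choose $m$.
	Let $\{\xi_1,\ldots,\xi_R\}$ be a maximal $\gamma/S$-separated subset of
	$\{\xi:|\xi|\le B+1,\ \mu_w(\xi)\ge\gamma\}$, and put $x_j=D_w(\xi_jt_I+\beta_I)\in[0,1]$.
	For $j\ne j'$ and $s=|\xi_j-\xi_{j'}|$, the product $x_jx_{j'}$ vanishes unless $\|st_I\|\le4w$.
	By \eqref{eq:spacing},
	\[
	\E_Ix_jx_{j'}\ll(1+sS)(w/s+w)/S\ll_\gamma w.
	\]
	If $R\ge\lceil3/\gamma\rceil$, then averaging $\sum_jx_j\le1+\sum_{j\ne j'}x_jx_{j'}$
	for $\lceil3/\gamma\rceil$ of the points gives $3\le2+O_\gamma(w)$, which is false. Thus, $R\le3/\gamma$.
	Since $1-\varphi(x)\le4x^2$ and $\mu_w\le2$, maximality gives $m\mu_w\le8\gamma$ on $[-B-1,B+1]$.

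	Take a smooth $\omega$ with $1_{[-B,B]}\le\omega\le1_{[-B-1,B+1]}$, and put
	\[
	\sigma=\frac Sw\,\omega\cdot\bigl(m\mu_w-w\widehat\Phi(0)\bigr)
	=\frac Sw\,m\omega\cdot\bigl(\mu_w-w\widehat\Phi(0)\bigr)+S\widehat\Phi(0)\,\omega\cdot(m-1).
	\]
	Then $|\sigma|\ll\gamma S/w$, and $\int\sigma^2\ll S/w$ by Lemma~\ref{lem:second}.
	These bounds, Lemma~\ref{lem:second} and \eqref{eq:mhat} yield
	\begin{equation}\label{eq:sigma}
		\int|\sigma|^3\ll\gamma(S/w)^2,\qquad\|\widehat\sigma\|_\infty\ll_\gamma1.
	\end{equation}
	\step2
	We reduce the lemma to a third moment. For $t\asymp S$, define the real functions
	\[
	\zeta_t(\beta)=\int\sigma(\xi)\Phi\Bigl(\frac{\xi t+\beta}{4w}\Bigr)d\xi,\qquad
	z_t(\beta)=\sum_{k\in\Z}\zeta_t(\beta-k)=\int\sigma(\xi)D_{4w}(\xi t+\beta)\,d\xi.
	\]
	Since $\int\omega(\xi)D_{4w}(\xi t+\beta)\,d\xi\ll w$, we have
	\begin{equation}\label{eq:positive}
		z_t(\beta)=\frac Sw\int(\omega m\mu_w)(\xi)D_{4w}(\xi t+\beta)\,d\xi+O(Sw)\ge-O(Sw).
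	\end{equation}
	Also, $\widehat\zeta_t(y)=4w\widehat\Phi(4wy)\widehat\sigma(-ty)$,
	so $\int_0^1z_t^2\ll_\gamma w$ by Parseval's identity. Therefore,
	\begin{equation}\label{eq:absolute}
		\int_0^1|z_t|^3\le\int_0^1z_t^3+O_\gamma(Sw^2).
	\end{equation}
	Put $Y_I=(S/w)\int(\omega m\mu_w)(\xi)D_w(\xi t_I+\beta_I)\,d\xi\ge0$.
	The quantity in the lemma is at most $\E_IY_I\ll(\E_IY_I^3)^{1/3}$.
	If $|t-t_I|\le w/(B+1)$ and $|\beta-\beta_I|\le w$,
	then $D_w(\xi t_I+\beta_I)\le D_{4w}(\xi t+\beta)$ on the support of $\omega$,
	and \eqref{eq:positive} gives $Y_I\le z_t(\beta)+O(Sw)$.
	Cube this, average over such $t$ and $\beta$, and use \eqref{eq:spacing} and \eqref{eq:absolute}.
	With a fixed non-negative $\Omega\in C_c^\infty((0,\infty))$, we obtain
	\begin{equation}\label{eq:moment}
		\E_IY_I^3\ll\frac1{Sw}\int\Omega(t/S)\int_0^1z_t(\beta)^3\,d\beta\,dt+o(1).
	\end{equation}
	\step3
	We estimate the first term on the right-hand side. It equals $\sum_{\mathbf k\in\Z^2}Z_{\mathbf k}$, where
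	\[
	Z_{\mathbf k}=\frac1{Sw}\int\Omega(t/S)\int_\R\zeta_t(\beta-k_1)\zeta_t(\beta-k_2)\zeta_t(\beta)\,d\beta\,dt.
	\]
	Only $|\mathbf k|\ll S$ occurs, because $\zeta_t$ is supported on $|\beta|\ll S$.
	Young's inequality and \eqref{eq:sigma} give
	$\int|\zeta_t|^3\ll S(w/S)^3\int|\sigma|^3\ll\gamma w$. Thus, $Z_{\mathbf0}\ll\gamma$.

	For $\mathbf k\ne\mathbf0$, write the inner integral as
	\[
	\int_{\R^2}\widehat\zeta_t(y_1)\widehat\zeta_t(y_2)\widehat\zeta_t(-y_1-y_2)e(-\mathbf k\cdot\mathbf y)\,d\mathbf y,
	\]
	and substitute $t=S/\tau$ and $\mathbf y=\tau\mathbf p/(4w)$.
	Since $t\mathbf y=S\mathbf p/(4w)$, the three factors $\widehat\sigma$ do not depend on $\tau$.
	With the Schwartz function $\Psi(\mathbf p)=\widehat\Phi(p_1)\widehat\Phi(p_2)\widehat\Phi(-p_1-p_2)$,
	two integrations by parts in $\tau$ give
	\begin{align*}
		|Z_{\mathbf k}|&\le4\|\widehat\sigma\|_\infty^3\int_{\R^2}
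		\Bigl|\int_0^\infty\Omega(1/\tau)\Psi(\tau\mathbf p)e\Bigl(-\frac{\tau\,\mathbf k\cdot\mathbf p}{4w}\Bigr)d\tau\Bigr|\,d\mathbf p\\
		&\ll_\gamma\int_{\R^2}(1+|\mathbf p|)^{-2}(1+|\mathbf k\cdot\mathbf p|/w)^{-2}\,d\mathbf p\ll\frac w{|\mathbf k|}.
	\end{align*}
	The sum over $0<|\mathbf k|\ll S$ is $O_\gamma(Sw)=o(1)$.
	By \eqref{eq:moment}, we conclude that $\E_IY_I^3\ll\gamma+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:global}$]
	By Fourier inversion,
	\[
	\Lambda(f,\chi_2,\chi_3)=N^{\alpha-3}\int\widehat\psi(\xi)f^*(a_1\xi)\chi_2^*(a_2\xi)\chi_3^*(a_3\xi)\,d\xi.
	\]
	For a function \eqref{eq:m} with bounded $R$, let $\Lambda_m$ and $\Lambda_{1-m}$ be the same expression
	with the factors $m$ and $1-m$ inserted. Implicit constants below do not depend on $R$.

	First, we make $\Lambda_m$ small.
	It is the sum $\Lambda$ with $\psi$ replaced by the inverse Fourier transform of $\widehat\psi m$,
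	which is supported on $[-SH,SH]$ for large $N$ by \eqref{eq:mhat}.
	Hence, for given blocks of $n_2$ and $n_3$, only $O(1)$ blocks of $n_1$ contribute.
	We apply Fourier inversion on each such box, and bound the sum over $n_1$ trivially by $H$.
	For $i=2,3$, partial summation and \eqref{eq:scales} give
	\begin{align*}
		(\chi_i1_I)^*(a_i\xi)&\ll\frac{(1+|\xi|)H}{1+H\|\xi t_I+\beta_I\|}\\
		&\ll(1+|\xi|)H\sum_{1\le2^j\le H}2^{-j}D_{2^j/H}(\xi t_I+\beta_I).
	\end{align*}
	Here $t_I$ is defined with $a=|a_i|$, and $\beta_I$ is the frequency of $\chi_i$ times the sign of $a_i$.
	Denote the corresponding functions $\mu_w$ by $\mu_{i,w}$. Since $N^{\alpha-3}HN^2=SH$, we obtain
	\[
	\Lambda_m\ll SH\int\frac{m(\xi)\cM_2(\xi)\cM_3(\xi)}{(1+|\xi|)^2}\,d\xi,\qquad
	\cM_i=\sum_{1\le2^j\le H}2^{-j}\mu_{i,2^j/H}.
	\]
	By Lemma~\ref{lem:second}, on each unit interval the $j$-th term of $\cM_i$ has $L^2$ norm
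	\[
	\ll(SH)^{-1/2}\bigl(2^{-j/2}+(S/H)^{1/2}\bigr),
	\]
	and $(S/H)^{1/2}\log H=o(1)$.
	Let $A$ be a power of $2$, and put $w=A/H$.
	The terms of $\cM_3$ with $2^j<A$ sum to at most $2\mu_{3,w}$.
	Thus, for $B\ge1$, the Cauchy--Schwarz inequality gives
	\[
	\Lambda_m\ll B^{-1/2}+A^{-1/2}+\Bigl(\frac{AS}w\int_{-B}^Bm\mu_{3,w}^2\Bigr)^{1/2}+o(1).
	\]
	Choose $A$ and $B$ large in terms of $\epsilon$, then $\gamma$ small, and then $m$ by Lemma~\ref{lem:third}.
	We get $|\Lambda_m|\le\epsilon/2$ with $R\ll_\epsilon1$.

	Next, we have $0\le1-m(\xi)\le\sum_j\varphi(S(\xi-\xi_j))$ and
	\[
	\int\varphi(S(\xi-\xi_j))|\chi_i^*(a_i\xi)|^2\,d\xi\ll N/S.
	\]
	Indeed, after expanding the square, only the $O(N)$ pairs with $|a_i(n^\alpha-n'^\alpha)|\le S$ remain,
	and each contributes at most $1/S$. Therefore,
	\[
	\epsilon/2\le|\Lambda_{1-m}|\ll\frac RN\sup_\xi|\widehat\psi(\xi)f^*(a_1\xi)|.
	\]
	Since $|f^*|\le N$ and $\widehat\psi$ decays, the proposition follows.
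\end{proof}

\section{Further analysis: integer parts and dense models}\label{dense}

It remains to pass from the real inequality to the equation in $\PS(\alpha)$.
The model is built by an energy decrement of the kind used in \cite{TTV}.

\begin{proof}[Proof of Theorem~$\ref{thm:model}$]
	Put $N=X^{1/\alpha}$.
	Let $\tilde\nu$ be the measure with mass $\alpha n^{\alpha-1}$ at each point $n^\alpha\in Y$.
	Its total mass is at most $2X$. For a non-negative $\psi\in C_c^\infty(\R)$, put
	\[
	\cL(h_1,h_2,h_3)=X^{-2}\int_{Y^3}h_1(y_1)h_2(y_2)h_3(y_3)\psi\Bigl(\sum_ia_iy_i\Bigr)d\tilde\nu^{\otimes3},
	\]
	and let $\cL_0$ be the same form with Lebesgue measure.
	Note that $\cL(h_1,h_2,h_3)=\alpha^3\Lambda(f_1,f_2,f_3)$ with $f_i(n)=(n/N)^{\alpha-1}(1_Yh_i)(n^\alpha)$,
	and that $f_i\in\cF_N$ if $|h_i|\le1$.
	\step1
	We remove the integer parts.
	Put $q=4\sum_i|a_i|$, and let $\iota_c(y)$ be the indicator of $\{y\}\in[c/q,(c+1)/q)$ for $c\in[0,q)_\Z$.
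	Take a smooth $\psi_0$ with $1_{[-1/4,1/4]}\le\psi_0\le1_{[-1/2,1/2]}$.
	If $\iota_{c_i}(y_i)=1$ for all $i$, then $\sum_ia_i(y_i-c_i/q)$ is within $1/4$ of $\sum_ia_i\lfloor y_i\rfloor$.
	Hence, the indicator of $\sum_ia_i\lfloor y_i\rfloor=0$ equals
	\begin{equation}\label{eq:floors}
		\sum_{c_1,c_2,c_3}\iota_{c_1}(y_1)\iota_{c_2}(y_2)\iota_{c_3}(y_3)\,\psi_0\Bigl(\sum_ia_i(y_i-c_i/q)\Bigr).
	\end{equation}
	Below, $\psi$ is any of the finitely many translates of $\psi_0$ that occur here.
	\step2
	We compare $\tilde\nu$ with Lebesgue measure.
	Put $V(\xi)=\int e(\xi y)\,d\tilde\nu$ and $V_0(\xi)=\int_Ye(\xi y)\,dy$.
	If $|\xi|\le1/(2\alpha S)$, then $V-V_0\ll S$ by \cite[Lemma~4.8]{Titchmarsh} and partial summation.
	Otherwise, $V_0\ll S$, and $V\ll S(|\xi|X)^{1/2}$ by the second derivative test. Thus,
	\[
	V(\xi)-V_0(\xi)\ll(1+|\xi|)XN^{\alpha/2-1}.
	\]
	The points $n^\alpha$ are $1$-separated, so $|V|^2+|V_0|^2$ has integral $O(XS)$ over each unit interval.
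	For $h_i(y)=e(\xi_iy)$ with bounded $\xi_i$, Fourier inversion and the Cauchy--Schwarz inequality now give
	$\cL-\cL_0\ll SN^{\alpha/2-1}=N^{3\alpha/2-2}$. Therefore,
	\begin{equation}\label{eq:compare}
		\cL(h_1,h_2,h_3)=\cL_0(h_1,h_2,h_3)+o(1),\qquad\int h_i\,d\tilde\nu=\int_Yh_i\,dy+o(X).
	\end{equation}

	Call a function \textit{structured} if it has the form $\Psi(\xi_1y,\ldots,\xi_Ky)$ with $\Psi\colon(\R/\Z)^K\to[0,1]$,
	where $K$, the $|\xi_k|$, and the Lipschitz constant of $\Psi$ are bounded independently of $X$.
	By Fej\'er approximation, \eqref{eq:compare} holds uniformly for structured functions.
	It also holds for their products with the $\iota_c$.
	To see this, place $\iota_c$ between two periodic Lipschitz functions that are close in $L^1([0,1])$.
	Both forms are monotone on non-negative functions,
	and replacing $h_i$ with $h_i'$ changes $\cL_0$ by $O(X^{-1}\int_Y|h_i-h_i'|)$.
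	\step3
	We construct the model.
	On the support of $\tilde\nu$, put $v_j(y)=1_{C_j}(\lfloor y\rfloor)$ and $\mathbf v=(v_j)_{j=1}^r$.
	Given $\delta\in(0,1)$, we find $\mathbf G=(G_j)_{j=1}^r$ on $\R$, with values in the probability simplex, such that
	\begin{equation}\label{eq:uniform}
		\Bigl|\int(v_j-G_j)(y)\iota_c(y)e(\xi y)\,d\tilde\nu\Bigr|\le\delta X
		\quad\text{for all $j$, $c$, and $|\xi|\le1/\delta$.}
	\end{equation}
	Start from a constant $\mathbf G$.
	If \eqref{eq:uniform} fails, then $\int(v_j-G_j)h\,d\tilde\nu>\delta X$ for some
	$h(y)=\iota_c(y)\cos(2\pi\xi y+b)$.
	Add $\delta h/2$ to $G_j$, and project pointwise to the nearest point of the simplex.
	The projection is $1$-Lipschitz and fixes $\mathbf v$,
	so $\int|\mathbf v-\mathbf G|^2d\tilde\nu$ decreases by at least $\delta^2X/2$.
	The process therefore stops after $O(\delta^{-2})$ steps.
	At that point, each $G_j\iota_c$ is the product of $\iota_c$ with a structured function.

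	Define $g_j(x)=\int_x^{x+1}G_j(y)\,dy$ for $x\in Y_\Z$, and $g_j=0$ elsewhere.
	For small $\delta$, the first inequality of the theorem follows from \eqref{eq:compare} and \eqref{eq:uniform} with $\xi=0$.
	By \eqref{eq:floors}, the number $X^{-2}T(\nu1_{C_j})$ is a sum of $q^3$ terms
	$\cL(v_j\iota_{c_1},v_j\iota_{c_2},v_j\iota_{c_3})$,
	and $X^{-2}T(g_j)$ is the sum of the corresponding terms $\cL_0(G_j\iota_{c_1},G_j\iota_{c_2},G_j\iota_{c_3})$.
	Replace $v_j$ with $G_j$ in one argument at a time.
	If $\delta$ is small, Theorem~\ref{thm:inverse} and \eqref{eq:uniform} show that each replacement costs at most $\epsilon/(6q^3)$.
	An application of \eqref{eq:compare} completes the proof.
\end{proof}

\section{Future work}\label{future}

Our argument needs blocks that are longer than the gap $N^{\alpha-1}$ between consecutive terms,
but shorter than the length $N^{1-\alpha/2}$ on which $n^\alpha$ is nearly linear.
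No such blocks exist when $\alpha\ge4/3$.

\begin{question}[Larger exponents]
	Does Corollary~$\ref{cor:schur}$, or even Theorem~$\ref{thm:inverse}$, hold for all $\alpha\in[4/3,2)$?
\end{question}

We have also made no attempt to find bounds, since Lemmas~\ref{lem:reg} and \ref{lem:nil} are qualitative.

\begin{question}[Quantitative version]
	Can one take $\delta\gg\epsilon^{O(1)}$ in Theorem~$\ref{thm:inverse}$?
\end{question}

\appendix
\section{Nilsequences along Bohr sets}\label{nil}

We prove Lemma~\ref{lem:nil}. Here $N$ runs through a sequence tending to infinity.

For a real polynomial $P$ of degree at most $d$ on $\R^t$, let $|P|$ be the largest modulus of its non-constant coefficients.
For a lattice $L\subset\R^t$, put $\|P\|_L=\min_Z|P-Z|$,
where $Z$ ranges over the polynomials of degree at most $d$ with integer coefficients in a basis of $L$.
Let $G/\Gamma$ be a filtered nilmanifold of degree $d$.
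A \textit{horizontal character} is a continuous homomorphism $\varpi\colon G\to\R$ with $\varpi(\Gamma)\subset\Z$.
We call polynomial sequences $g_N\colon L_N\to G$ \textit{non-degenerate}
if $\|\varpi\circ g_N\|_{L_N}\to\infty$ for every horizontal character $\varpi\ne0$.
We call lattices $L_N$ \textit{balanced} if $\det L_N\to0$
and $L_N$ has a basis of vectors of length $O((\det L_N)^{1/t})$.

We use the results of \cite{GT12} in the following limit form (compare \cite[Appendix~D]{GTZ}).
Only boxes with equal sides occur, so the erratum \cite{GTerr} imposes no further condition.

\begin{lemma}[Green--Tao]\label{lem:GT}
	\textup{(i)} Let $g_N\colon\Z^t\to G$ be polynomial sequences, and let $J_N\to\infty$.
	Suppose that the points $g_N(\mathbf n)\Gamma$, $\mathbf n\in[1,J_N]_\Z^t$, do not become equidistributed.
	Then, along a subsequence and for a fixed $\varpi\ne0$, we have
	$\varpi(g_N(\mathbf n))=Z_N(\mathbf n)+P_N(\mathbf n/J_N)$,
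	where $Z_N,P_N$ are polynomials of degree at most $d$, $Z_N$ is integer-valued, and $|P_N|\ll1$.

	\textup{(ii)} Let $\phi_N$ be nilsequences on $\Z^2$ of bounded degree and complexity.
	Along a subsequence, there exist a fixed $G/\Gamma$, a fixed $q\in\N$,
	fixed continuous functions $\Psi_{\mathbf s}$ for $\mathbf s\in(\Z/q\Z)^2$,
	and non-degenerate $g_N\colon M^{-1}\Z^2\to G$ such that
	\[
	\phi_N(\mathbf n)=\Psi_{\mathbf n\bmod q}\bigl(\mathbf n/M,\,g_N(\mathbf n/M)\Gamma\bigr)+o(1)
	\]
	uniformly for $\mathbf n\in[-2M,2M]_\Z^2$.
\end{lemma}
\begin{proof}
	Part (i) is \cite[Theorem~8.6]{GT12}.
	Part (ii) is the factorization in \cite[Sections~9 and 10]{GT12}.
	Namely, pass to a subsequence on which the nilmanifold is fixed and the Lipschitz functions converge.
	If non-degeneracy fails, then along a subsequence the polynomial sequence is a product of a smooth sequence,
	a polynomial sequence in a fixed proper rational subgroup, and a rational sequence, all with bounded data.
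	The dimension drops, so this can be repeated only finitely often.
	Along a further subsequence, the smooth factor converges uniformly as a function of $\mathbf n/M$,
	and the rational factor is a fixed periodic sequence modulo the lattice.
	Both are absorbed into $\Psi_{\mathbf s}$, after the lattice of the final subgroup is replaced with a subgroup of finite index.
\end{proof}

\begin{lemma}\label{lem:equi}
	Let $L_N\subset\R^t$ be balanced, let $g_N\colon L_N\to G$ be non-degenerate, and fix $q\in\N$.
	For all $\mathbf x_N\in L_N$ and $\Psi\in C_c(\R^t\times G/\Gamma)$,
	\[
	\det(qL_N)\sum_{\mathbf x\in\mathbf x_N+qL_N}\Psi(\mathbf x,g_N(\mathbf x)\Gamma)\to\int_{\R^t\times G/\Gamma}\Psi.
	\]
\end{lemma}
\begin{proof}
	Let $\mathbf b_1,\ldots,\mathbf b_t$ be a basis as above, fix $\tau>0$, and put $J=\lfloor\tau(\det L_N)^{-1/t}\rfloor$.
	Tile the coset by sets $\{\mathbf x_0+q\sum_in_i\mathbf b_i:\mathbf n\in[1,J]_\Z^t\}$, which have diameter $O(\tau)$.
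	As $\tau$ is arbitrary, it suffices to prove equidistribution of $g_N\Gamma$ on any sequence of tiles with bounded $\mathbf x_0$.
	If this fails, apply Lemma~\ref{lem:GT}~(i).
	As a function of $\mathbf x$, the polynomial $d!\,q^dZ_N(\mathbf n)$ has integer coefficients in the basis $(\mathbf b_i)$.
	Also, $\mathbf n/J$ is an affine function of $\mathbf x$ with coefficients $O_\tau(1)$.
	Hence, $\|d!\,q^d\varpi\circ g_N\|_{L_N}$ is bounded along a subsequence, which is a contradiction.
\end{proof}

Put $\Delta=Q/M=o(1)$, and define
\[
L(\lambda)=\{(u/M,\,Q(\lambda u-k)):u,k\in\Z\},\qquad
L_\theta=L(\lambda_1(\theta))\times L(\lambda_2(\theta)).
\]
Then $\det L(\lambda)=\Delta$, and $\cB(\lambda;M,Q)$ corresponds bijectively to $L(\lambda)\cap[-1,1]^2$.
For $c\in(0,1)$, call $\theta$ \textit{good} if neither factor of $L_\theta$ has a non-zero vector shorter than $c\sqrt\Delta$.
Such a vector requires $\|\lambda u\|\le c\sqrt\Delta/Q$ for some $1\le u\le cM\sqrt\Delta$.
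By (G1), the $\theta$ that are not good thus have measure $O(c^2)$.
For good $\theta$, Minkowski's theorem gives bases of both factors with lengths $O_c(\sqrt\Delta)$.
Let $\pi(x_1,x_2,y_1,y_2)=(x_1,y_1)$, which maps $L_\theta$ onto $M^{-1}\Z^2$.

\begin{lemma}\label{lem:poly}
	Let $P_N$ be polynomials of degree at most $d$ with $\|P_N\|_{M^{-1}\Z^2}\to\infty$, and fix $A>0$.
	Then the set $E$ of good $\theta\in\Theta$ with $\|P_N\circ\pi\|_{L_\theta}\le A$ has measure $o(1)$.
\end{lemma}
\begin{proof}
	Let $Z\in\Z[u,k,v,l]$ have degree at most $d$ and no constant term.
	Define $Z_\theta(x_1,x_2,y_1,y_2)$ by the substitution
	\[
	u=Mx_1,\quad k=\lambda_1(\theta)Mx_1-x_2/Q,\quad v=My_1,\quad l=\lambda_2(\theta)My_1-y_2/Q,
	\]
	and put $r_Z(\theta)=|P_N\circ\pi-Z_\theta|$. Then $\|P_N\circ\pi\|_{L_\theta}=\min_Zr_Z(\theta)$.
	Each $r_Z$ is a maximum of moduli of functions in the span of the analytic functions $\lambda_1^i\lambda_2^j$, $i+j\le d$.
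	By \cite[Proposition~3.4]{KM}, we can cover $\Theta$ by finitely many small open intervals $\Theta'$
	and find $C,b>0$, independent of $N$ and $Z$, such that
	\begin{equation}\label{eq:good}
		|\{\theta\in J:r_Z(\theta)\le A\}|\le C\bigl(A/\sup\nolimits_Jr_Z\bigr)^b|J|
	\end{equation}
	for all intervals $J\subset\Theta'$. Fix $\Theta'$ and $A'>A$. We verify two facts for large $N$.
	\begin{enumerate}
		\item For good $\theta$, at most one $Z$ satisfies $r_Z(\theta)\le A'$.
		\item No $Z$ satisfies $r_Z\le A'$ on the whole of $\Theta'$.
	\end{enumerate}

	Fact~(1): If $Z\ne Z'$, then $Z_\theta-Z'_\theta$ has a non-zero integer coefficient in a basis of $L_\theta$
	of length $O_c(\sqrt\Delta)$. Hence, $|Z_\theta-Z'_\theta|\gg_c\Delta^{-1/2}$, which exceeds $2A'$.

	Fact~(2): Suppose that such a $Z$ exists.
	Consider the part of $P_N(u/M,v/M)-Z$ that is homogeneous of degree $d_1$ in $(u,k)$ and of degree $d_2$ in $(v,l)$,
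	where $D=d_1+d_2\ge1$. Write it as $u^{d_1}v^{d_2}R(k/u,l/v)$.
	The polynomial $R$ has degree at most $D$, and its non-constant coefficients are integers.
	After the substitution, the coefficient of $x_1^{d_1-i}x_2^iy_1^{d_2-j}y_2^j$ is
	\[
	\pm\frac{M^{D-i-j}Q^{-i-j}}{i!\,j!}(\partial_1^i\partial_2^jR)(\lambda_1(\theta),\lambda_2(\theta)).
	\]
	It follows that
	\begin{equation}\label{eq:norm}
		\max_{i+j\le D/2}\,\sup_{\theta\in\Theta'}|(\partial_1^i\partial_2^jR)(\lambda_1(\theta),\lambda_2(\theta))|\ll A'Q/M=o(1).
	\end{equation}
	The left-hand side is a norm on polynomials of degree at most $D$.
	Indeed, if it vanishes, then $R$ has more than $D$ zeros, counted with multiplicity, on each line through two points of the arc.
	By (G2) and analyticity, there are infinitely many such lines, so $R=0$.
	Thus, \eqref{eq:norm} forces the integer coefficients of $R$ to vanish, and $R$ is a constant with $M^D|R|\le A'$.
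	As this holds for all $(d_1,d_2)$, we get $\|P_N\|_{M^{-1}\Z^2}\le A'$, which is false for large $N$.

	Now let $\theta_0\in E\cap\Theta'$, take $Z$ with $r_Z(\theta_0)\le A$,
	and let $J$ be the component of $\{\theta\in\Theta':r_Z(\theta)<A'\}$ that contains $\theta_0$.
	By (2), we have $\sup_Jr_Z=A'$. By (1), we have $r_Z\le A$ on $E\cap J$.
	Hence, \eqref{eq:good} gives $|E\cap J|\le C(A/A')^b|J|$.
	Every compact subset of $E\cap\Theta'$ is covered by finitely many such intervals with multiplicity at most $2$.
	Therefore, $|E\cap\Theta'|\le2C(A/A')^b|\Theta'|$ for large $N$. Since $A'$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{lem:nil}$]
	Suppose that the lemma fails.
	The integrand is bounded, so there exist $\epsilon>0$, a sequence of $N$, and nilsequences $\phi_N$
	for which it is at least $\epsilon$ on a set $E_N$ of measure at least $\epsilon$.
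	Apply Lemma~\ref{lem:GT}~(ii), and choose $c$ so that the $\theta$ that are not good have measure at most $\epsilon/2$.
	There are countably many horizontal characters.
	By Lemma~\ref{lem:poly} and a diagonal argument, we can thus choose good $\theta=\theta_N\in E_N$
	such that $g_N\circ\pi$ is non-degenerate on the balanced lattices $L_\theta$.

	Let $L$ be either factor of $L_\theta$.
	A rectangle of bounded size and area $s$ contains $(s+o(1))/\Delta$ points of $L$.
	Hence, two independent uniform points of $L\cap[-1,1]^2$ have a given difference $(x_1,x_2)\in L\cap[-2,2]^2$
	with probability $\Delta(W(x_1)W(x_2)+o(1))$.
	Each residue class of $(u,v)$ modulo $q$ consists of $q^2$ cosets of $qL_\theta$, and $\int W=1$.
	Therefore, Lemma~\ref{lem:equi} for $L_\theta$ gives
	\[
	\sum_{u,v}p_{U_\theta}(u)p_{V_\theta}(v)\phi_N(u,v)
	\to\frac1{q^2}\sum_{\mathbf s}\int_{\R^2\times G/\Gamma}W(x)W(y)\Psi_{\mathbf s}((x,y),z)\,dx\,dy\,dz.
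	\]
	By Lemma~\ref{lem:equi} for $M^{-1}\Z^2$, the sum $M^{-2}\sum_{u,v}W(u/M)W(v/M)\phi_N(u,v)$ has the same limit.
	This contradicts $\theta_N\in E_N$.
\end{proof}

\end{document}
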